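\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.}}

\begin{document}

\title[Selection of the equilibrium for self-stabilizing processes]{Selection of the equilibrium for self-stabilizing processes in nonconvex landscapes}
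\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which stationary measure is reached by a McKean--Vlasov diffusion in a nonconvex landscape of $\R^d$. At every temperature, we prove that almost no initial law is attracted by a linearly unstable stationary measure. No comparison principle and no enumeration of the stationary measures is needed. For an attractive interaction and a small noise, we determine all the stable ones. Under a nondegeneracy condition, almost every initial law then converges exponentially fast to one of finitely many measures, attached to an explicit set of wells. In the double-well landscape, we also prove that there are exactly three stationary measures for a small noise, whatever the strength and the degree of the interaction.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the large-time limit of the self-stabilizing process in $\R^d$,
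\begin{equation}\label{sde}\tag{I}
X_t=X_0+\sqrt\eps B_t-\int_0^t\nabla V(X_s)\,ds-\int_0^t\nabla F*u_s(X_s)\,ds,\qquad u_s=\mathcal L(X_s).
\end{equation}
The potential $V$ confines the particle, the Brownian motion $B$ lets it cross barriers, and $F$ couples it to its own law. This law solves the granular media equation
\begin{equation}\label{pde}\tag{II}
\partial_tu_t=\nabla\cdot\Big(\frac\eps2\nabla u_t+u_t\nabla(V+F*u_t)\Big).
\end{equation}
When $V$ has several wells, there may be several stationary measures \cite{Daw,HT1}. One then wants to know whether $u_t$ converges, and which limit it selects.

The first question is by now rather well understood. In the convex case, see \cite{BCCP,CMV}. For a double well on the line, Tugaut \cite{T13} proved convergence under a hypothesis (M3), whose main content is that there are exactly three stationary measures. This hypothesis is known at small noise if $F'$ is linear, or if $V''(0)+F''(0)>0$ and $\deg V>\deg F$; see \cite{HT1,HT3,T13,T14a}. Convergence to the set of stationary measures holds in general \cite{CGW}. On the torus, Choi, Jeong and Seo \cite{CJS} obtained convergence to a single one for analytic potentials, through a \L ojasiewicz inequality.

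Less is known about the second question, raised in Section~3 of \cite{T13}. Symmetry, or a small initial free energy, determines the limit for some initial laws \cite{T13,Bas}; see also \cite{T22}. Stable stationary measures attract their neighborhoods \cite{Cor,MR,HWX}. When the equation preserves the stochastic order, this order gives connecting orbits and large parts of the basins \cite{LQYZ,QYZ}. These results describe particular regions of the space of laws. They leave open the possibility that a large set of laws ends at a saddle point, for instance at a state with several clusters. Simulations of related models suggest that this does not happen \cite{GGHPS}.

We prove that it does not, in any dimension and at any temperature. The proof uses the free energy
\begin{equation}\label{fe}\tag{III}
\Upsilon_\eps(u):=\frac\eps2\int u\log u+\int Vu+\frac12\iint F(x-y)u(x)u(y)\,dx\,dy .
\end{equation}
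Near an unstable stationary measure, the laws which never escape lie on a Lipschitz hypersurface. This hypersurface has to be pulled back to time $0$, although \eqref{pde} cannot be solved backwards. We do so by a backward uniqueness theorem for the adjoint of the linearized equation. As a consequence, only the stable stationary measures have to be enumerated, and this can be done at small noise.

The scheme is classical for semilinear parabolic equations \cite{Hen} and for gradient descent \cite{LSJR}; saddle avoidance for noiseless Wasserstein flows is discussed in \cite{KS}. The convergence of each trajectory, which we need as a tool, is proved by the method of \cite{Sim,CJS}, with a decomposition of the free energy used in \cite{MR}. The existence and the local stability of a stationary measure near a suitable well were known in various settings \cite{HT1,T14b,MR}. To our knowledge, the new points are the smallness of the unstable basins, the completeness of the list of stable measures, and the validity of (M3) at small noise in the whole class of \cite{T13}.

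Section 1 deals with the semiflow, its convergence and its linearization. Section 2 contains the selection theorem. Section 3 identifies the possible limits for a small noise, first in $\R^d$ and then in the double-well landscape. Two technical proofs are given in the Appendix.

\subsection*{Assumptions}
We put $\jx:=(1+|x|^2)^{1/2}$. The letters $c,C$ denote positive constants, and $C_b^\infty$ is the space of smooth functions with bounded derivatives of all orders $k\ge0$. A polynomial $P$ of degree $2p$ is \emph{convex at infinity} if $\nabla^2P(x)\ge(c|x|^{2p-2}-C)\mathrm{Id}$. We always assume:
\begin{itemize}
\item[(V)] $V$ is the sum of a function in $C_b^\infty$ and a polynomial of degree $2m\ge4$, convex at infinity.
\item[(F)] $F$ is even, $F(0)=0$, and $F$ is the sum of a function in $C_b^\infty$ and an even polynomial $P$. Either $\deg P\le2$, and we put $n:=1$, or $\deg P=2n\ge4$ and $P$ is convex at infinity.
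\end{itemize}
We put $q:=\max\{m,n\}$ and $U:=V+P$. In Section 3, we use the set of \emph{self-stabilizing wells}
\[
\cA:=\{a\in\R^d:\ \nabla^2V(a)\ge0\text{ and }V(x)+F(x-a)\ge V(a)\text{ for all }x\}
\]
and the following properties:
\begin{itemize}
\item[(ATT)] $F(x)>0$ for all $x\ne0$.
\item[(ND)] For each $a\in\cA$, $\nabla^2V(a)>0$ and $V(x)+F(x-a)>V(a)$ for all $x\neq a$.
\item[(DW)] $d=1$, $V$ and $F$ are even polynomials, $\deg V\ge4$, $\deg F\geq2$, $V''(0)<0$, and $V''$, $F$, $F''$ are convex.
\end{itemize}
The class (DW) is the one of \cite{T13}.

Initial laws belong to $\cP_2$, the space of probability measures with a finite second moment, equipped with the Wasserstein distance $\mathbb W_2$. We also use
\[
\cH:=L^2(e^{3U/\eps}dx),\qquad \cH_0:=\Big\{g\in\cH:\int g=0\Big\},\qquad\cD:=\Big\{u\in\cH:\ u\ge0,\ \int u=1\Big\}.
\]
We will see that every solution is in $\cD$ at all positive times.

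Let $u$ be a stationary measure. The second derivative of $\Upsilon_\eps$ at $u$ in the direction $hu$, for $h$ in the space $L_0^2(u)$ of centered square integrable functions, is
\[
Q_u(h):=\frac\eps2\int h^2u+\iint F(x-y)h(x)h(y)u(x)u(y)\,dx\,dy=\frac\eps2\langle h,(\mathrm{Id}-K_u)h\rangle_{L^2(u)} .
\]
Here $K_uh:=-\frac2\eps\big(F*(hu)-\int F*(hu)\,u\big)$ is a compact self-adjoint operator on $L^2_0(u)$. We call $u$ \emph{unstable} if $Q_u$ takes a negative value, \emph{weakly stable} otherwise, and \emph{strictly stable} if $Q_u(h)>0$ for all $h\ne0$. It is \emph{nondegenerate} if $1$ is not an eigenvalue of $K_u$.

A set $A\subset\cD$ is \emph{thin} if some nonempty open cone of $\cH_0$ contains no difference $u-v$ with $u,v\in A$. In other words, $A$ lies on a Lipschitz hypersurface. A set $A\subset\cP_2$ is \emph{negligible} if it is meagre in $\cP_2$ and if $A\cap\cD$ is covered by countably many thin sets. A randomly perturbed density avoids such a set with probability one (Lemma~\ref{null}).

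The following statement summarizes Theorems \ref{main} and \ref{wells}.

\begin{thm*}
For every $\eps>0$ and every initial law outside a negligible set, $u_t$ converges to a weakly stable stationary measure. Under \textup{(ATT)} and \textup{(ND)}, for $\eps$ small enough, there is exactly one weakly stable stationary measure near each $\delta_a$, $a\in\cA$, there is no other, and the convergence is exponentially fast.
\end{thm*}

\section{First results}

In Sections 1 and 2, the noise is fixed. Multiplying $V$ and $F$ by $2/\eps$ and changing the unit of time, we assume there that $\eps=2$, and we write $\Upsilon$ for the free energy. Thus $\cH=L^2(e^{3U/2}dx)$.

\subsection{Preliminaries}
The potential $U$ satisfies
\[
\nabla^2U\ge(c|x|^{2q-2}-C)\mathrm{Id},\qquad \min\{U,\ x\cdot\nabla U\}\ge c|x|^{2q}-C,\qquad|\nabla^kU|\le C\jx^{2q-k}\quad(k\le2).
\]
For a signed measure $g$, we put $\|g\|_*:=\int\jx^{2q}|g|$ and $\theta[g]:=F*g-(\int g)P$. Then $V+F*u=U+\theta[u]$ if $\int u=1$, and
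\begin{equation}\label{theta}
|\nabla^k\theta[g](x)|\le C\|g\|_*\jx^{2q-1-k}\qquad(k\le3).
\end{equation}
Let $\cX$ be the space $L^1(\jx^{2q}dx)$, and $\cX_0$ its subspace of functions with integral zero. Let $\cB$ be the Banach space of $C^2$ functions with norm
\[
\|\theta\|_\cB:=\sup_x\ \jx^{1-2q}\big(|\theta|+|\nabla\theta|+|\nabla^2\theta|\big).
\]
The linear map $g\mapsto\theta[g]$ is compact from $\cX$ to $\cB$: its polynomial part has finite rank, and its other part is bounded in $C^3_b$. For $\theta\in\cB$, we put
\[
Z(\theta):=\int e^{-U-\theta},\qquad\Gamma(\theta):=Z(\theta)^{-1}e^{-U-\theta}.
\]
Since $\int\jx^{2q}e^{-U+r\jx^{2q-1}}<\infty$ for all $r$, the maps $Z$ and $\Gamma:\cB\to\cX$ are real analytic.

Let $\cV_\circ:=\{f\in H^1(\R^d):\jx^{2q-1}f\in L^2\}$, which is compactly embedded in $L^2$, and $\cV:=e^{-3U/4}\cV_\circ\subset\cH$. Let $W=U+\theta[w]$ and $\kappa\in[\frac12,\frac32]$. In the variable $f=ge^{\kappa U/2}$, the operator $g\mapsto-\nabla\cdot(\nabla g+g\nabla W)$ is given by the form
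\[
\fa(f,\tilde f):=\int\Big(\nabla f+f\nabla\big(W-\tfrac\kappa2U\big)\Big)\cdot\Big(\nabla\tilde f+\tfrac\kappa2\tilde f\nabla U\Big).
\]
This form is bounded on $\cV_\circ$. By \eqref{theta}, uniformly in $\kappa$ and for bounded $\|w\|_*$,
\begin{equation}\label{coer}
\begin{split}
\fa(f,f)&=\int|\nabla f|^2+\int\Big(\frac{\kappa(2-\kappa)}4|\nabla U|^2+\frac\kappa2\nabla U\cdot\nabla\theta[w]-\frac{\Delta W}2\Big)f^2\\
&\ge c\|f\|_{\cV_\circ}^2-C\|f\|_{L^2}^2 .
\end{split}
\end{equation}
We use Lions' theorem \cite{Lio} in the following form. Let $A(t)$ be given by a measurable family of uniformly bounded forms on $\cV_\circ$ which satisfy the lower bound \eqref{coer}. For $f(0)\in L^2$ and $r\in L^2(0,T;\cV_\circ')+L^1(0,T;L^2)$, the equation $f'+Af=r$ has a unique solution in $C([0,T];L^2)\cap L^2(0,T;\cV_\circ)$, depending continuously on the data. If the forms are symmetric and $C^1$ in time, $f(0)\in\cV_\circ$ and $r\in L^2(0,T;L^2)$, then $f'\in L^2(0,T;L^2)$ and $\langle Af,f\rangle$ is absolutely continuous in time.

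The next proposition is proved in the Appendix.

\begin{prop}\label{flow}
\textup{(1)} For $u_0\in\cD$, \eqref{pde} has a unique solution $u_t=S_tu_0$ in $C(\R_+;\cD)\cap L^2_{\rm loc}(\R_+;\cV)$. The map $(t,u_0)\mapsto S_tu_0$ is continuous, and each $S_t$ extends to a $C^1$ map on a neighborhood of $\cD$ in $\cH$.

\textup{(2)} We have $\mathbb W_2(S_tu,S_tv)\le e^{Ct}\mathbb W_2(u,v)$, so $S_t$ extends to $\cP_2$. Every solution of \eqref{sde} with a locally bounded moment of order $2q$ has law $S_t\mathcal L(X_0)$.

\textup{(3)} For $t_0>0$, the set $\bigcup_{t\ge t_0}S_t(\cP_2)$ is contained in a compact subset of $\cD$. In particular, $S_t:\cP_2\to\cD$ is continuous for $t>0$.

\textup{(4)} For $u_0\in\cD$ and $s\le t$, we have $\Upsilon(u_s)-\Upsilon(u_t)=\int_s^tI(u_r)\,dr$, where
\[
I(u):=\int|\nabla(\log u+V+F*u)|^2u .
\]
\end{prop}

We denote by $\cK$ the compact set given by (3) for $t_0=1$. On $\cK$, the topologies of $\cH$, $\cX$ and $\cP_2$ coincide, and $\Upsilon$ is continuous. For $u\in\cK$, the function $U+\theta[u]$ is a bounded perturbation of a uniformly convex one, with uniform constants. The theorems of Bakry--\'Emery and Holley--Stroock \cite{BGL} then give the logarithmic Sobolev inequality for $\Gamma(\theta[u])$. In particular,
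\begin{equation}\label{lsi}
H(u):=\int u\log\frac u{\Gamma(\theta[u])}\le CI(u)\qquad(u\in\cK).
\end{equation}
Hence the stationary measures are the solutions of $u=\Gamma(\theta[u])$, and they form a compact set.

\subsection{Convergence}

\begin{lem}\label{loj}
Let $u_*$ be stationary. There is $\beta\in(0,\frac12]$ such that $|\Upsilon(u)-\Upsilon(u_*)|^{1-\beta}\le C\sqrt{I(u)}$ for all $u\in\cK$ close to $u_*$.
\end{lem}

\begin{proof}
On $u_*+\cX_0$, consider the analytic maps
\[
G(u):=-\log Z(\theta[u])-\frac12\int(F*u)u,\qquad R(u):=u-\Gamma(\theta[u]).
\]
We have $\Upsilon=H+G$ on $\cK$, and $DG(u)g=-\int(F*g)R(u)$. Thus $\|DG(u)\|\le C\|R(u)\|_*$.

The operator $DR(u_*)$ is a compact perturbation of the identity of $\cX_0$. Choose $\Pi$ of finite rank such that $DR(u_*)+\Pi$ is invertible. Then $\Psi(u):=R(u)+\Pi(u-u_*)$ is an analytic diffeomorphism near $u_*$. The point $\bar u:=\Psi^{-1}(\Pi(u-u_*))$ satisfies $\|u-\bar u\|_*\le C\|R(u)\|_*$. So $\|R\|_*\le C\|R(u)\|_*$ on the segment $[u,\bar u]$, and
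\[
|G(u)-G(\bar u)|\le C\|R(u)\|_*^2 .
\]
An analytic function $g$ with a critical point at $0\in\R^k$ satisfies $|g-g(0)|^{1-\beta}\le C|\nabla g|$ near $0$, for some $\beta\in(0,\frac12]$ \cite{Loj}. Applied to $G\circ\Psi^{-1}$ on the range of $\Pi$, this gives
\[
|G(\bar u)-G(u_*)|^{1-\beta}\le C\|DG(\bar u)\|\le C\|R(u)\|_* .
\]
Finally, with $v:=\Gamma(\theta[u])$ and $u\in\cK$,
\[
\|R(u)\|_*^2\le\int\jx^{4q}(\sqrt u+\sqrt v)^2\int(\sqrt u-\sqrt v)^2\le CH(u).
\]
Since $H$ is bounded on $\cK$ and $G(u_*)=\Upsilon(u_*)$, we conclude by \eqref{lsi}.
\end{proof}

\begin{prop}\label{conv}
For each $\mu\in\cP_2$, $S_t\mu$ converges in $\cH$ to a stationary measure $S_\infty\mu$.
\end{prop}

\begin{proof}
Let $u_*$ be a limit point of $u_t=S_t\mu$ in $\cK$. Then $\xi(t):=\Upsilon(u_t)-\Upsilon(u_*)$ decreases to $0$. So $\Upsilon$ is constant on the orbit of $u_*$, and $u_*$ is stationary. If $\xi$ vanishes at some time, $u_t$ is stationary from then on. Otherwise, as long as $u_t$ is in the neighborhood given by Lemma \ref{loj}, we have $-(\xi^\beta)'\ge c\sqrt{I(u_t)}$. By Theorem 8.3.1 in \cite{AGS},
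\[
\mathbb W_2(u_s,u_t)\le\int_s^t\sqrt{I(u_r)}\,dr\le C\xi(s)^\beta
\]
up to the first exit time after $s$. Taking $s$ large with $u_s$ close to $u_*$, we see that there is no exit and that $u_t\to u_*$.
\end{proof}

\subsection{Linearization}

\begin{lem}\label{lin}
Let $u_*$ be stationary. The operator $L:=DS_1(u_*)$ is compact on $\cH_0$. Its spectral radius is larger than $1$ if $u_*$ is unstable, and smaller than $1$ if $u_*$ is strictly stable.
\end{lem}

\begin{proof}
The maps $DS_t(u_*)$ form a strongly continuous semigroup. For $g$ in the unit ball, $g_t:=DS_t(u_*)g$ is bounded in $L^2(0,1;\cV)$, so it belongs to a fixed ball of $\cV$ at some time in $[0,1]$. This ball is relatively compact in $\cH$, hence $L$ is compact.

The space $\cH_0$ is continuously and densely embedded in $u_*L^2_0(u_*)$. Write $g_t=h_tu_*$ and $K=K_{u_*}$. The linearized equation is $\partial_tg=\nabla\cdot(u_*\nabla(\mathrm{Id}-K)h)$. By the Poincar\'e inequality for $u_*$,
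\[
\frac d{dt}Q_{u_*}(h_t)=-2\int|\nabla(\mathrm{Id}-K)h_t|^2u_*\le-c\|(\mathrm{Id}-K)h_t\|^2_{L^2(u_*)}\le-c|Q_{u_*}(h_t)|.
\]
The last inequality holds because the nonzero eigenvalues of $\mathrm{Id}-K$ stay away from $0$.

If $u_*$ is unstable, we choose $g\in\cH_0$ with $Q_{u_*}(h_0)<0$. Then $-Q_{u_*}(h_t)$ grows exponentially, and so does $\|g_t\|_\cH$. If $u_*$ is strictly stable, $Q_{u_*}$ is equivalent to the squared norm of $L^2_0(u_*)$. Then every $h_t$ decays exponentially, and all the eigenvalues of $L$ have modulus smaller than $1$.
\end{proof}

\section{Selection of the limit}

\subsection{Statement of the theorem}

\begin{thm}\label{main}
Assume \textup{(V)} and \textup{(F)}, and let $\eps>0$.

\textup{(1)} The set of $\mu\in\cP_2$ such that $S_\infty\mu$ is unstable is negligible.

\textup{(2)} The basin of a strictly stable stationary measure is open in $\cP_2$, and each of its points converges exponentially fast in $\cH$.

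\textup{(3)} If all the stationary measures are nondegenerate, they are finitely many. The basins of the strict local minimizers of $\Upsilon_\eps$ on $\cD$ then cover an open dense subset of $\cP_2$, with negligible complement.

\textup{(4)} There exist $v_1,\dots,v_k\in C_c^\infty$ such that the hypothesis of \textup{(3)} holds for $V+\sum b_iv_i$, for Lebesgue almost every small $b\in\R^k$.
\end{thm}

\subsection{Remarks on the statement}

\subsubsection*{The exceptional set is null}
Negligible sets are small in a probabilistic sense too.

\begin{lem}\label{null}
Let $u\in\cD$, let $(g_k)$ span a dense subspace of $\cH_0$, and let $(\zeta_k)$ be independent real random variables with densities. Assume that $\tilde u:=u+\sum_k\zeta_kg_k$ converges in $\cH$ and belongs to $\cD$ almost surely. Then $\mathbb P(\tilde u\in A)=0$ for every thin set $A$. Moreover, a countable union of thin sets has no interior point in $\cD$.
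\end{lem}

\begin{proof}
The closure of a thin set is thin, so we may assume that $A$ is closed. Its cone contains a finite combination $\sum_{k\le N}e_kg_k$. Given $(\zeta_k)_{k>N}$, the set of values of $(\zeta_1,\dots,\zeta_N)$ for which $\tilde u\in A$ meets each line parallel to $e$ in at most one point. By Fubini's theorem it is Lebesgue null.

Positive continuous densities $u$ are dense in $\cD$. For such a $u$ and $\delta\in(0,1)$, take $g_k\in C_c^\infty$ with $|g_k|\le\delta2^{-k}u$, $k\geq1$, and $\zeta_k$ uniform on $[-1,1]$. Then $\tilde u\in\cD$ and $\|\tilde u-u\|_\cH\le\delta\|u\|_\cH$, which gives the second claim.
\end{proof}

\subsubsection*{The exceptional set need not be finite-dimensional}
In the double-well landscape at small noise, it contains all the symmetric laws; see Theorem \ref{three}.

\subsubsection*{Degenerate stationary measures}
Part (1) allows continua of stationary measures, and saddle points of any degeneracy. On the other hand, a degenerate weakly stable point need not be a local minimizer, and it may attract an open set, as the function $x^3$ shows. This is the reason for parts (3) and (4).

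\subsection{Proof of the theorem}
We need a local statement near an unstable measure, and a way to transport it back to time $0$.

\begin{lem}\label{cone}
Every unstable stationary measure $u_*$ has a closed neighborhood $O$ in $\cD$ such that $\{u\in\cD:S_iu\in O\text{ for all integers }i\ge0\}$ is thin.
\end{lem}

\begin{proof}
By Lemma \ref{lin}, there are $1<r_1<r_2$ such that $L$ has no eigenvalue with modulus in $[r_1,r_2]$ and has one with modulus larger than $r_2$. Let $\cH_0=E^+\oplus E^-$ be the corresponding spectral splitting, with $E^+\ne\{0\}$. Choose an equivalent norm $|g|=\max\{|g^+|,|g^-|\}$ such that $|Lg^+|\ge r_2|g^+|$ and $|Lg^-|\le r_1|g^-|$.

Fix $0<\delta<(r_2-r_1)/2$. On a small ball $O$, we have $|S_1u-S_1v-L(u-v)|\le\delta|u-v|$. If $u,v\in O$ and $g=u-v$ belongs to the open cone $\{|g^+|>|g^-|\}$, then
\[
|(S_1u-S_1v)^+|\ge(r_2-\delta)|g^+|>(r_1+\delta)|g^+|\ge|(S_1u-S_1v)^-| .
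\]
So the difference stays in the cone and is multiplied at least by $r_2-\delta>1$. The two orbits cannot both remain in $O$.
\end{proof}

\begin{prop}\label{dense}
For $u_0\in\cD$ and $T>0$, the range of $DS_T(u_0):\cH_0\to\cH_0$ is dense.
\end{prop}

\begin{proof}
\emph{Plan.} A linear form which vanishes on the range produces a solution of the adjoint equation which vanishes at time $0$. The drift $\nabla\theta[u_t]$ may be unbounded, and is then too large to be treated as a perturbation in a backward uniqueness argument. We therefore conjugate by the moving weight $e^{-W_t/2}$, where $W_t:=U+\theta[u_t]$. This makes the whole drift part of a symmetric operator, to which the method of Lions and Malgrange \cite{LM} applies.

\step1 Let $\psi_T\in L^2(e^{-3U/2}dx)$ satisfy $\int\psi_T\,DS_T(u_0)g=0$ for all $g\in\cH_0$. We must show that $\psi_T$ is constant. The linearized equation and its adjoint are
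\begin{gather*}
\partial_tg=\nabla\cdot(\nabla g+g\nabla W_t+u_t\nabla\theta[g]),\\
-\partial_t\psi=\Delta\psi-\nabla W_t\cdot\nabla\psi+J_t\psi,
\end{gather*}
where $J_t\psi(y):=-\int\nabla\psi(x)\cdot(\nabla F(x-y)-\nabla P(x))u_t(x)\,dx$. We have
\begin{equation}\label{J}
|J_t\psi(y)|\le C\jy^{2q}\int\jx^{2q-2}|\nabla\psi|\,u_t\,dx\le C\jy^{2q}\|u_t\|_\cV\|\psi e^{-3U/4}\|_{\cV_\circ}.
\end{equation}
In the variable $\psi e^{-3U/4}$, the local part of the adjoint equation is given by the transpose of $\fa$, with $\kappa=\frac32$. Since $u\in L^2(0,T;\cV)$, Lions' theorem and a contraction on short intervals give a solution with terminal value $\psi_T$ and
\[
\psi e^{-3U/4}\in C([0,T];L^2)\cap L^2(0,T;\cV_\circ).
\]
The pairing $\int\psi_tg_t$ does not depend on $t$. Hence $\psi_0$ vanishes on $\cH_0$ and is constant. Constants solve the adjoint equation, so we may subtract one and assume $\psi_0=0$.

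\step2 We improve the weight. Fix $T'<T$ and a Lipschitz function $\kappa(t)\in[\frac12,\frac32]$, equal to $\frac12$ on $[0,T']$ and to $\frac32$ at $T$. Regard $J_t\psi_t$ as a given source. By \eqref{J}, $e^{-\kappa U/2}J\psi\in L^1(0,T;L^2)$. In the variable $\psi e^{-\kappa(t)U/2}$, the equation acquires the additional potential $\frac12\kappa'(t)U$. This is $O(\jx^{2q})$ and $2q<4q-2$, so \eqref{coer} still holds. Lions' theorem gives a solution in this variable, and by uniqueness it is the one of Step 1. Thus
\[
\psi e^{-U/4}\in C([0,T'];L^2)\cap L^2(0,T';\cV_\circ).
\]

\step3 All the moments of $u_t$ are continuous on $[0,T]$. Testing \eqref{pde} against $y\mapsto F(x-y)-P(x)$ shows that $W_t$ is $C^1$ in time, with $|\nabla^k\partial_tW_t|\le C\jx^{2q-1-k}$ for $k\le2$. Put $\tau:=T'-t$ and $\chi(\tau):=e^{-W_t/2}\psi_t$. By Step 2, $\chi\in C([0,T'];L^2)\cap L^2(0,T';\cV_\circ)$, and $\chi'+A\chi=r$ with
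\[
A:=-\Delta+\tfrac14|\nabla W_t|^2-\tfrac12\Delta W_t+\lambda,\qquad r:=\big(\lambda+\tfrac12\partial_tW_t\big)\chi+e^{-W_t/2}J_t\psi_t .
\]
For a large constant $\lambda$, the symmetric form $\langle Af,f\rangle$ is uniformly equivalent to $\|f\|^2_{\cV_\circ}$. It is $C^1$ in time, with $|\langle A'f,f\rangle|\le C\|f\|^2_{\cV_\circ}$.

We claim that $\|r\|_{L^2}\le C\|\chi\|_{\cV_\circ}$. For the first term, this follows from $|\partial_tW_t|\le C\jx^{2q-1}$. For the second, we use the first inequality in \eqref{J}, the identity $e^{-W_t/2}\nabla\psi=\nabla\chi+\frac12\chi\nabla W_t$, and
\[
\|\jx^{2q-2}e^{W_t/2}u_t\|_{L^2}\le C\|u_t\|_\cH\le C .
\]
By the second part of Lions' theorem, $\chi'$ and $A\chi$ belong to $L^2(\tau_0,T';L^2)$ for every $\tau_0>0$.

\step4 Suppose that $\chi(\tau_0)\ne0$ for some $\tau_0\in(0,T')$. Norms are now those of $L^2$. As long as $\chi\neq0$, put $\Lambda:=\langle A\chi,\chi\rangle/\|\chi\|^2\ge c$. Since $(A-\Lambda)\chi$ is orthogonal to $\chi$,
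\[
\Lambda'=\frac{\langle A'\chi,\chi\rangle-2\|(A-\Lambda)\chi\|^2+2\langle(A-\Lambda)\chi,r\rangle}{\|\chi\|^2}\le\frac{\langle A'\chi,\chi\rangle+\frac12\|r\|^2}{\|\chi\|^2}\le C\Lambda .
\]
So $\Lambda$ remains bounded, and
\[
(\log\|\chi\|)'=-\Lambda+\frac{\langle\chi,r\rangle}{\|\chi\|^2}\ge-C\Lambda
\]
prevents $\chi$ from vanishing on $[\tau_0,T']$. This contradicts $\chi(T')=e^{-W_0/2}\psi_0=0$. Hence $\psi=0$ on $[0,T']$ for every $T'<T$, and $\psi_T=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step1 Let $A$ be thin, with cone $\cC$, and let $T>0$. We show that $S_T^{-1}(A)\cap\cD$ is a countable union of thin sets. Let $u\in\cD$. By Proposition \ref{dense}, there is $e\in\cH_0$ with $DS_T(u)e\in\cC$. Since $DS_T$ is continuous, there are a ball $O'$ around $u$ and an open neighborhood $E$ of $e$ such that
\[
\int_0^1DS_T\big(w+s(v-w)\big)e'\,ds\in\cC\qquad(v,w\in O',\ e'\in E).
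\]
If $v,w\in O'$ and $v-w$ is a positive multiple of an element of $E$, then $S_Tv-S_Tw\in\cC$. So $S_T^{-1}(A)\cap O'$ is thin. As $\cD$ is separable, countably many such balls cover it.

\step2 Cover the unstable stationary measures by the interiors of countably many neighborhoods $O_j$ from Lemma \ref{cone}. Let $A_j$ be the corresponding closed thin sets. By Proposition \ref{conv}, every $\mu$ with an unstable limit belongs to some $S_k^{-1}(A_j)$, with $k\ge1$ an integer. Each of these sets is closed in $\cP_2$, by Proposition \ref{flow}(3). Its trace on $\cD$ is a countable union of thin sets, by Step 1. A nonempty open subset of $\cP_2$ has a nonempty open trace on $\cD$. By Lemma \ref{null}, $S_k^{-1}(A_j)$ is therefore nowhere dense in $\cP_2$. This proves (1).

\step3 If $u_*$ is strictly stable, Lemma \ref{lin} shows that $S_1$ is a contraction near $u_*$ for an equivalent norm. Together with Proposition \ref{flow}, this proves (2). Since $\Upsilon$ decreases along the flow, $u_*$ is a strict local minimizer on $\cD$.

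Let $R$ be as in Lemma \ref{loj}. At a stationary measure $u$, the kernel of $DR(u)$ consists of the functions $hu$ with $K_uh=h$. So $u$ is nondegenerate if and only if $DR(u)$ is invertible, and it is then isolated. A nondegenerate weakly stable measure is strictly stable. Hence (3) follows from (1), (2), the compactness of the stationary set and Baire's theorem.

\step4 Put $R(u,b):=u-\Gamma(\theta[u]+\sum b_iv_i)$. At a zero $(u,0)$, the range of $D_uR$ is closed with finite codimension, and $\partial_{b_i}R=(v_i-\int v_iu)u$. The functions $(v-\int vu)u$, $v\in C_c^\infty$, are dense in $\cX_0$. By compactness, we can choose $v_1,\dots,v_k$ such that the full derivative of $R$ is onto at all the zeros $(u,0)$.

For $|b|\le1$, the stationary measures remain in a compact subset of $\cX$. Indeed, the moment bounds in the proof of Proposition \ref{flow} are uniform in $b$, and $\theta[\cdot]$ is compact. So the derivative is onto at all the zeros with $|b|$ small, and these zeros form a smooth manifold of dimension $k$. By Sard's theorem, almost every $b$ is a regular value of the projection $(u,b)\mapsto b$ on this manifold. For such a $b$, the operator $D_uR$ is onto at each zero, hence invertible. This proves (4).
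\end{proof}

\section{Basins of attraction for a small noise}

We come back to the original potentials, and write $\Gamma^\eps(\theta)$ for the probability density proportional to $e^{-2(U+\theta)/\eps}$.

\subsection{Multi-well landscapes}

\begin{thm}\label{wells}
Assume \textup{(ATT)}.

\textup{(1)} For each $\delta>0$ and $\eps$ small enough, every weakly stable stationary measure $u$ satisfies $\mathbb W_2(u,\delta_a)<\delta$ for some $a\in\cA$.

\textup{(2)} Assume also \textup{(ND)}. For $\eps$ small enough, the weakly stable stationary measures form a finite family $(u_a^\eps)_{a\in\cA}$. They are strictly stable, and $u_a^\eps$ is the only stationary measure in a fixed neighborhood of $\delta_a$. Their basins are open and cover $\cP_2$ up to a closed, nowhere dense, negligible set. In each basin, the convergence is exponentially fast.
\end{thm}

If $V$ is a Morse function and $F$ satisfies (ATT), then (ND) holds for $(V,\lambda F)$ for all but finitely many $\lambda>0$, since each local minimum of $V$ excludes at most one value. Nothing is assumed or proved about the number of unstable measures.

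\begin{lem}\label{tight}
Any sequence of stationary measures $u^\eps$, with $\eps\to0$, has a subsequence which converges, with all its moments, to a probability measure $\nu$. Along it, $\theta[u^\eps]\to\theta[\nu]$ in $\cB$, and $\nu$ is supported by the global minimizers of $V+F*\nu$.
\end{lem}

\begin{proof}
Let $X,X'$ be independent with law $u^\eps$. An integration by parts gives
\[
2\E[X\cdot\nabla V(X)]+\E[(X-X')\cdot\nabla F(X-X')]=\eps d .
\]
Since $x\cdot\nabla F(x)\ge-C\jx^2$, this bounds $\E|X|^{2m}$. If $n>m$, it then bounds $\E|X-X'|^{2n}$, hence $\E|X|^{2n}$. So $\theta[u^\eps]$ is relatively compact in $\cB$, and $U+\theta[u^\eps]\ge c|x|^{2q}-C$. The claims follow from the formula $u^\eps=\Gamma^\eps(\theta[u^\eps])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wells}]
\emph{Plan.} If there are two clusters, moving mass from one to the other lowers the free energy. So a weakly stable measure has a single cluster, and near it the self-consistency map is a contraction.

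\step1 Let $u^\eps$ be weakly stable and converge to $\nu$ as in Lemma \ref{tight}. Let $h$ be bounded and continuous, with $\int h\,d\nu=0$. Passing to the limit in $Q_{u^\eps}(h-\int hu^\eps)\ge0$ gives
\[
\iint F(x-y)h(x)h(y)\,\nu(dx)\nu(dy)\ge0 .
\]
If the support of $\nu$ contains two points $x\ne y$, we can let $h\nu$ tend to $\delta_x-\delta_y$ with bounded supports. We get $-2F(x-y)\ge0$, against (ATT). So $\nu=\delta_a$, and $a$ minimizes $V+F(\cdot-a)$.

For $e\in\R^d$, the choice $h=-\partial_eu^\eps/u^\eps$ gives $Q_{u^\eps}(h)=\int\partial_e^2V\,u^\eps$, by integration by parts. Hence $\nabla^2V(a)\ge0$ and $a\in\cA$. This proves (1).

\step2 The set $\cA$ is closed and consists of critical points of $V$, because $\nabla F(0)=0$. Under (ND) they are isolated, so $\cA$ is finite. Fix $a\in\cA$. Stationary measures correspond to the fixed points in $\cB$ of $\Theta^\eps(\theta):=\theta[\Gamma^\eps(\theta)]$. Put $\theta_a:=\theta[\delta_a]$ and $\mathsf H:=\nabla^2V(a)+\nabla^2F(0)$. By Lemma \ref{laplace}, as $(\eps,\theta)\to(0,\theta_a)$, we have $\Theta^\eps(\theta)\to\theta_a$, and $D\Theta^\eps(\theta)$ converges in norm to
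\[
\mathsf T:\eta\mapsto\nabla F(\cdot-a)\cdot\mathsf H^{-1}\nabla\eta(a).
\]
The nonzero eigenvalues of this finite rank operator are those of the matrix $\nabla^2F(0)\mathsf H^{-1}$. They belong to $(0,1)$, since $0\le\nabla^2F(0)<\mathsf H$. Choose an equivalent norm on $\cB$ for which $\|\mathsf T\|<1$. For small $\eps$, $\Theta^\eps$ is a contraction of a fixed small ball around $\theta_a$. Its fixed point $\theta_a^\eps$ tends to $\theta_a$, and we put $u_a^\eps:=\Gamma^\eps(\theta_a^\eps)$. By Lemma \ref{tight}, this is the only stationary measure near $\delta_a$.

\step3 Suppose that $K_{u_a^\eps}h=\lambda h$ with $\lambda\ge1$ and $h\neq0$. Then $\eta:=F*(hu_a^\eps)\in\cB$ is not zero, and $D\Theta^\eps(\theta_a^\eps)\eta=\lambda\eta$. This contradicts Step 2, so $u_a^\eps$ is strictly stable. By (1), there is no other weakly stable measure. The statements on the basins follow from Theorem \ref{main}.
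\end{proof}

\subsection{The double-well landscape}
Under (DW), $V'$ is strictly convex on $\R_+$ and has three zeros $0,\pm a$, with $V''(a)>0$. Conditions (ATT) and (ND) hold, with $\cA=\{a,-a\}$. We write $u_\pm^\eps$ for the two stable measures. Here the unstable ones can be counted too.

\begin{thm}\label{three}
Assume \textup{(DW)}. For $\eps$ small enough, there are exactly three stationary measures: $u_+^\eps$, $u_-^\eps$, and a symmetric unstable measure $u_0^\eps$, whose free energy is larger. The basins of $u^\eps_\pm$ are open. The basin of $u_0^\eps$ is the complement of their union; it is nowhere dense, negligible, and contains all the symmetric laws.
\end{thm}

\begin{proof}
\emph{Plan.} We list the possible limits of stationary measures as $\eps\to0$, starting from the analysis in \cite{HT2}. Only one differs from $\delta_{\pm a}$, and we prove local uniqueness near it.

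\step1 Let $\nu$ be a limit given by Lemma \ref{tight}, and $W:=V+F*\nu$. Since $W''$ is strictly convex, $W$ has at most two global minimizers. If $\nu=\delta_b$, then $V'(b)=0$; the case $b=0$ requires $V''(0)+F''(0)\ge0$.

Assume now that $\nu=p\delta_{x_1}+(1-p)\delta_{x_2}$, with $0<p<1$ and $\ell:=x_1-x_2>0$. The relations $W'(x_1)=W'(x_2)=0$ and $W(x_1)=W(x_2)$ read
\[
V'(x_1)=-(1-p)F'(\ell),\qquad V'(x_2)=pF'(\ell),\qquad V(x_1)-V(x_2)=(2p-1)F(\ell).
\]
Since $F'$ is convex on $\R_+$, we also have
\begin{equation}\label{hh}
2F(\ell)\le\ell F'(\ell).
\end{equation}
Suppose that $x_1+x_2>0$. The signs of $V'$ force $0<-x_2<x_1<a$. So $V(x_1)<V(x_2)$ and $p<\frac12$. On the other hand, $V'''$ is odd and strictly increasing, whence
\[
(2p-1)\Big(\frac{\ell F'(\ell)}2-F(\ell)\Big)=\ell\,\frac{V'(x_1)+V'(x_2)}2-\int_{x_2}^{x_1}V'=\frac12\int_{x_2}^{x_1}(x_1-x)(x-x_2)V'''(x)\,dx>0 .
\]
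This contradicts \eqref{hh}. The case $x_1+x_2<0$ is symmetric. Thus $x_1=-x_2=:x_0$, $p=\frac12$, and $V'(x_0)+\frac12F'(2x_0)=0$. By strict convexity, this equation has a positive solution if and only if $V''(0)+F''(0)<0$, and then only one.

\step2 Assume $V''(0)+F''(0)<0$. We prove uniqueness near $\nu=\frac12(\delta_{x_0}+\delta_{-x_0})$. The function $W'$ is strictly convex on $\R_+$ and vanishes at $0$ and $x_0$. So $\pm x_0$ is the only minimizer of $W$ on $\R_\pm$, and
\[
\mathsf H:=W''(x_0)=V''(x_0)+\tfrac12\big(F''(0)+F''(\ell)\big)>0,\qquad\ell=2x_0 .
\]
Let $\Theta_\pm^\eps$ and $\Lambda^\eps_\pm$ be the maps of Lemma \ref{laplace} for $\Omega=\R_\pm$. If $u$ is stationary, then $(p,\theta):=(u(\R_+),\theta[u])$ is a zero of
\[
\Phi^\eps(p,\theta):=\Big(\Lambda_+^\eps(\theta)-\Lambda_-^\eps(\theta)+\frac\eps2\log\frac p{1-p},\ \ \theta-p\Theta_+^\eps(\theta)-(1-p)\Theta^\eps_-(\theta)\Big).
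\]
As $(\eps,p,\theta)\to(0,\frac12,\theta[\nu])$, $D\Phi^\eps$ converges in norm to a finite rank perturbation of the identity of $\R\times\cB$. It suffices to show that this limit is injective: it is then invertible, and $\Phi^\eps$ is injective on a fixed ball for small $\eps$.

Let $(\pi,\eta)$ be in its kernel, and put $\xi_\pm:=-\eta'(\pm x_0)/\mathsf H$. Then $\eta(x_0)=\eta(-x_0)$ and
\[
\eta=\pi\big(F(\cdot-x_0)-F(\cdot+x_0)\big)-\tfrac12\xi_+F'(\cdot-x_0)-\tfrac12\xi_-F'(\cdot+x_0).
\]
Evaluating $\eta'$ and $\eta$ at $\pm x_0$ gives
\[
V''(x_0)\xi_\pm\pm\tfrac12F''(\ell)(\xi_+-\xi_-)=\pi F'(\ell),\qquad2\pi F(\ell)+\tfrac12(\xi_++\xi_-)F'(\ell)=0 .
\]
As $V''(x_0)+F''(\ell)\ge\mathsf H>0$, we get $\xi_+=\xi_-$. The remaining $2\times2$ system has determinant $2V''(x_0)F(\ell)+F'(\ell)^2$. It is positive by \eqref{hh}, because
\[
V''(x_0)>V'(x_0)/x_0=-F'(\ell)/\ell .
\]
So $\pi=\xi_\pm=0$ and $\eta=0$.

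\step3 Assume $V''(0)+F''(0)\ge0$. We prove uniqueness near $\delta_0$, which may now be a degenerate minimum of $U=V+F$. Let $u,v$ be stationary, with means $m_u\ge m_v$.

\step{3.1} We show that $M(x):=\int_x^\infty(u-v)\ge0$. With $\alpha:=F''(0)$, the functions $V_1:=V+\frac\alpha2x^2$ and $F_1:=F-\frac\alpha2x^2$ are convex, and $V_1''\ge cx^{2m-2}$. Let $X,Y$ be the stationary solutions of \eqref{sde} with laws $u,v$, driven by the same Brownian motion. Put $D:=Y-X$, and let $(X',Y',D')$ be an independent copy. Then
\begin{align*}
\frac12\frac d{dt}\E D_+^2={}&-\E\big[D_+(V_1'(Y)-V_1'(X))\big]+\alpha(m_v-m_u)\E D_+\\
&-\frac12\E\big[(D_+-D'_+)(F_1'(Y-Y')-F_1'(X-X'))\big]\le-c\,\E D_+^{2m}.
\end{align*}
So $\E D_+^2\to0$ as $t\to\infty$, and $u$ dominates $v$ stochastically.

\step{3.2} Every stationary measure gives integral zero to $V'$. Hence $\int V''M=0$. Put $\|M\|:=\int\jx^{2q}M$ and $\eta:=\theta[u]-\theta[v]=-F'*M$, so that $|\eta|\le C\jx^{2q}\|M\|$. Differentiating $\Gamma^\eps(\theta[v]+s\eta)$ in $s\in[0,1]$ gives
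\[
|u-v|(x)\le C\eps^{-1}\|M\|\jx^{2q}\sup_s\Gamma^\eps(\theta[v]+s\eta)(x).
\]
Fix $\delta>0$ such that $V''\le V''(0)/2$ on $[-\delta,\delta]$. The only minimizer of $U$ is $0$. If $\theta[u]$ and $\theta[v]$ are close to $\theta[\delta_0]=0$, the supremum above is therefore at most $C\eps^{-1/2}e^{-c\jx^{2q}/\eps}$ for $|x|\ge\delta$. Integrating from $\pm\infty$, we get $\int_{|x|\ge\delta}\jx^{2q}M=o(1)\|M\|$ as $\eps\to0$. Thus
\[
0=\int V''M\le(-c+o(1))\|M\|,
\]
and $u=v$ for small $\eps$.

\step4 By Lemma \ref{tight}, Theorem \ref{wells} and Steps 1--3, for small $\eps$ there is at most one stationary measure besides $u_\pm^\eps$. The flow preserves symmetry, so every symmetric law converges to a symmetric stationary measure. This is the third one, $u_0^\eps$, and it is unstable by Theorem \ref{wells}. Some element of $\cD$ then has a smaller free energy, and its limit is $u_+^\eps$ or $u^\eps_-$. These two have the same free energy by symmetry. The statements on the basins follow from Theorem \ref{wells}.
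\end{proof}

Hypothesis (M3) of \cite{T13} thus always holds at small noise. We do not know whether, for a nonlinear $F'$ in the class (DW), there are at most three stationary measures at every temperature.

\appendix
\section{Technical results}

\begin{proof}[Proof of Proposition \ref{flow}]
\step1 The equation reads $\partial_tu-\nabla\cdot(\nabla u+u\nabla U)=N(u,u)$, with $N(w,g):=\nabla\cdot(g\nabla\theta[w])$. Let $\cV'$ be the dual of $\cV$ with pivot space $\cH$, and $\gamma:=\frac{2q-2}{2q-1}<1$. By \eqref{theta} and H\"older's inequality,
\[
\|N(w,g)\|_{\cV'}\le C\|w\|_\cH\|\jx^{2q-2}g\|_\cH\le C\|w\|_\cH\|g\|_\cV^\gamma\|g\|_\cH^{1-\gamma}.
\]
So $N$ is bilinear from $C([0,T];\cH)\cap L^2(0,T;\cV)$ to $L^2(0,T;\cV')$, with norm at most $CT^{(1-\gamma)/2}$. Lions' theorem and a contraction give a unique solution, on an interval which depends only on $\|u_0\|_\cH$. It depends smoothly on $u_0$, by the implicit function theorem. Testing against $1$ and against $u_-e^{3U/2}$ shows that the mass and the sign are preserved.

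\step2 Let $M_k:=\int\jx^ku_t$. Symmetrizing the interaction term as in Lemma \ref{tight} gives $M_2'\le C-cM_2^2$. For an even $k\ge2$ and $K:=k+2q-2$, expanding $\nabla P(x-y)$ gives
\[
M_k'\le-cM_K+C\sum_{j=1}^{K-1}M_jM_{K-j}.
\]
When $M_2$ is bounded, H\"older's inequality gives $M_j\le CM_K^{(j-2)_+/(K-2)}$. The sum is then at most $CM_K^{(K-3)/(K-2)}$, and $M_k'\le C-cM_k^{K/k}$. So all the moments remain bounded, and for $t\ge t_0>0$ the bounds do not depend on $u_0$.

\step3 Let $y:=\|u_t\|_\cH^2$. By Step 2 and \eqref{coer}, $y'\le-c\|u_t\|^2_\cV+Cy$. So the solution is global, and (1) follows. For $\rho\ge1$, cut $u_te^{3U/4}$ off between the radii $\rho$ and $2\rho$. On the outer part use the weight $\jx^{2q-1}$. On the inner part use Nash's inequality
\[
\|f\|_{L^2}^2\le\delta\|\nabla f\|^2_{L^2}+C\delta^{-d/2}\|f\|_{L^1}^2,\qquad\delta=\rho^{2-4q}.
\]
Since $\int u_t=1$, we get $y\le C\rho^{2-4q}\|u_t\|_\cV^2+e^{C\rho^{2q}}$. For large $y$, we choose $\rho$ such that the last term is $y/2$, and we obtain
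\[
y'\le-cy(\log y)^{2-1/q}.
\]
As $2-1/q>1$, for any $t_0>0$ the function $y$ is bounded on $[t_0/2,\infty)$, independently of $u_0$. So is $\int_{t-t_0/2}^t\|u_s\|_\cV^2\,ds$ for $t\ge t_0$. Each interval $[t-t_0/2,t]$ thus contains a time at which $u_s$ is in a fixed ball of $\cV$. This ball is relatively compact in $\cH$, and the semiflow is continuous. This proves (3) for initial laws in $\cD$.

\step4 The drift is integrable with respect to $u_t(dx)\,dt$. By the superposition principle \cite{Tre}, $u_t$ is the law of a solution of \eqref{sde}, which is strong because the drift is locally Lipschitz. Drive two solutions by the same Brownian motion. The Hessians of $V$ and $F$ are bounded below, so symmetrization gives $\frac d{dt}\E|X_t-Y_t|^2\le C\E|X_t-Y_t|^2$. This proves (2). Since $\cD$ is dense in $\cP_2$, (3) extends to all initial laws.

\step5 Test \eqref{pde} against $\log(1+u_t/\delta)\in L^2_{\rm loc}(\R_+;H^1)$, use the conservation of mass, and let $\delta\to0$. With $W_r:=V+F*u_r$, monotone and dominated convergence give
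\[
\int u_t\log u_t-\int u_s\log u_s=-\int_s^t\!\!\int\Big(\frac{|\nabla u_r|^2}{u_r}+\nabla u_r\cdot\nabla W_r\Big)dx\,dr .
\]
The two other terms of $\Upsilon$ have derivative $-\int\nabla W_r\cdot(\nabla u_r+u_r\nabla W_r)$. Adding up proves (4).
\end{proof}

The last lemma is Laplace's method, with one derivative with respect to the potential.

\begin{lem}\label{laplace}
Let $\Omega$ be $\R^d$, or a closed half-line if $d=1$, and let $\theta_*\in\cB$. Assume that $U+\theta_*$ has a unique minimizer $x_*$ on $\Omega$, that $x_*$ is an interior point, and that $\mathsf H:=\nabla^2(U+\theta_*)(x_*)>0$. Let $\Gamma_\Omega^\eps(\theta)$ be $\Gamma^\eps(\theta)$ conditioned on $\Omega$, and
\[
\Lambda^\eps(\theta):=-\frac\eps2\log\int_\Omega e^{-2(U+\theta)/\eps},\qquad\Theta^\eps(\theta):=\theta[\Gamma^\eps_\Omega(\theta)] .
\]
As $(\eps,\theta)\to(0,\theta_*)$, we have $\Theta^\eps(\theta)\to\theta[\delta_{x_*}]$ in $\cB$ and, uniformly in $\|\eta\|_\cB\le1$,
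\[
D\Lambda^\eps(\theta)\eta\to\eta(x_*),\qquad D\Theta^\eps(\theta)\eta\to\nabla F(\cdot-x_*)\cdot\mathsf H^{-1}\nabla\eta(x_*)\quad\text{in }\cB .
\]
\end{lem}

\begin{proof}
For $\theta$ close to $\theta_*$, the function $U+\theta$ has a unique minimizer $x_\theta$ on $\Omega$, and $x_\theta\to x_*$. It exceeds its minimum by at least $c|x-x_\theta|^2$, uniformly in $\theta$. Let $Y=x_\theta+\sqrt{\eps/2}\,\zeta$ have law $\Gamma^\eps_\Omega(\theta)$. By dominated convergence, $\zeta$ converges with all its moments to the centered Gaussian law of covariance $\mathsf H^{-1}$. Taylor's formula then gives
\[
\E\varphi(Y)\to\varphi(x_*),\qquad\frac2\eps\mathrm{Cov}(\varphi(Y),\eta(Y))\to\nabla\varphi(x_*)\cdot\mathsf H^{-1}\nabla\eta(x_*),
\]
uniformly over the functions $\varphi,\eta$ which are bounded by $C\jy^{2q}$ together with their first two derivatives. Now
\[
D\Lambda^\eps(\theta)\eta=\E\eta(Y),\qquad D\Theta^\eps(\theta)\eta\,(x)=-\frac2\eps\mathrm{Cov}\big(F(x-Y),\eta(Y)\big).
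\]
It remains to take $\varphi(y)=\jx^{1-2q}\nabla_x^k(F(x-y)-P(x))$ for $k\le2$. These functions satisfy the required bound uniformly in $x$.
\end{proof}

\end{document}
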